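# Fast dissipative preparation of phase- and number-squeezed states down to the Heisenberg limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the squeezing jump operator drives $N$ bosons in two modes into their steady state. Existing estimates of this time rely on mean-field approximations or on numerics. Let $\Gamma$ be the dissipation rate, $\lambda\in(0,1]$ the nominal noise reduction factor, and $\kappa=\lambda(N+1)/2$. For every $N$ and $\lambda$, we prove that the Liouvillian gap is at least $\Gamma\min(\kappa,\kappa^2)/8$, and that every initial state converges within $O(\ln N)$ times the inverse of this rate. For even $N$ the gap bound is tight up to a factor of 16. Time-independent dissipation thus gives a Wineland parameter $(4+o(1))/N$ in a time $O(\ln N)/\Gamma$ for even $N$. For either parity it gives $O(\ln N/N)$ in a time independent of $N$. For even $N$ and $\kappa\ge1$, the rate is optimal up to a constant among all schemes with linear collective jump operators and a pure steady state. The proof maps the dynamics exactly onto two spins of unequal length, where the decay rate becomes a sum of squares.

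## I. INTRODUCTION

Squeezed states of atomic ensembles lower the phase noise of an interferometer below the shot-noise level [1,2]. Engineered dissipation [3] can produce them as steady states, so that neither the initial state nor the stopping time has to be controlled. The value of such a scheme depends on how long the approach to the steady state takes.

Watanabe and Mäkelä [4] introduced a jump operator for phase and number squeezing. Caballar *et al.* [5] showed how to realize it with atoms in a double well immersed in a condensate. They found that squeezing builds up on a time scale $\tau_\gamma=1/[4N\gamma(1-\nu^2)]$, where $\gamma$ is the dissipation rate and $\nu$ controls the squeezing. This estimate assumes a nearly fully polarized state. It therefore covers neither general initial states nor the Heisenberg limit, where $1-|\nu|\sim1/N$. Their setup also dephases unless the lasers are switched stroboscopically.

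The same master equation describes atoms in a squeezed vacuum [6] and several cavity and solid-state schemes [7–11]. Its steady state is well understood. Agarwal and Puri [6] found it exactly, Groszkowski *et al.* [8] analyzed its dependence on the parity of $N$, and Barberena and Rey [9] derived logarithmic corrections to the optimal squeezing.

Less is known about the dynamics. A relaxation rate proportional to $N$ has been reported from linearized or numerical treatments [8,10,11]. The rigorous results of Refs. [12,13] go in the opposite direction: they show that related schemes cannot be faster than a certain rate. The exact spectrum of Ref. [14] requires an axial symmetry, which is absent for $\nu\ne0$. To our knowledge, no guarantee of fast convergence that is uniform in $N$ and $\nu$ has been proved.

In this work we prove such a guarantee, for every particle number, squeezing strength and initial state. For even $N$ it has the optimal order. It shows that $\tau_\gamma$ governs the relaxation, up to a logarithm, all the way to the Heisenberg limit, and that a slower law takes over beyond that point.

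Section II defines the system and explains how to drive it without dephasing. Section III transforms the master equation into a form in which its decay can be read off. Section IV gives the bounds on relaxation, squeezing and preparation time, and Sec. V concludes. The proofs are completed in Appendices A–E. We set $\hbar=1$.

## II. SYSTEM

### A. Squeezing jump operator

Let $a_1,a_2$ annihilate an atom in the two wells. The spin $\mathbf S=(X,Y,Z)=\frac12a^\dagger\boldsymbol\sigma a$ has length $j=N/2$. We study

$$\dot\rho=-ih[X,\rho]+\gamma\,\mathcal D[c]\rho,\qquad c=c_+^\dagger c_-+\nu\,c_-^\dagger c_+ . \tag{1}$$

Here $c_\pm=a_1\pm a_2$, $|\nu|<1$, and $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. The real constant $h$ describes tunneling. The case $h=0$ is the ideal master equation of Refs. [4,5].

In terms of the spin, $c=2(1+\nu)Z-2i(1-\nu)Y$. We define

$$\lambda=\frac{1-|\nu|}{1+|\nu|},\qquad\Gamma=4\gamma(1+|\nu|)^2,\qquad n=N+1,\qquad\kappa=\frac{\lambda n}{2}. \tag{2}$$

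For $\nu\ge0$, Eq. (1) becomes

$$\dot\rho=\mathcal L\rho=-ih[X,\rho]+\Gamma\,\mathcal D[L]\rho,\qquad L=Z-i\lambda Y . \tag{3}$$

For $\nu<0$, a quarter turn about the $x$ axis gives the same equation, with phase squeezing in place of number squeezing. It therefore suffices to treat Eq. (3).

The time scale of Ref. [5] is $\tau_\gamma=1/(\Gamma\lambda N)\simeq1/(2\Gamma\kappa)$. We measure squeezing by the Wineland parameter [1],

$$\xi_R^2=N\,\mathrm{Var}(Z)/\langle X\rangle^2 . \tag{4}$$

### B. Driving without dephasing

In the setup of Ref. [5], the wells lie in a wide trap. The trap has an even level $e_1$ and an odd level $e_2$, at energies $\epsilon_1$ and $\epsilon_2=\epsilon_1+\omega$ above the well states. Raman fields with frequencies $\omega_{1,2}$ and Rabi frequencies $\Omega_{1,2}$ couple $c_-$ to $e_1$ and $c_+$ to $e_2$. Emission of a long-wavelength phonon $d_{\mathbf k}$ returns an atom through $c_+^\dagger e_1$ or $c_-^\dagger e_2$, with amplitudes $A_1$ and $A_2$.

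Adiabatic elimination gives $e_{1,2}\simeq\Omega_{1,2}e^{-i\omega_{1,2}t}c_\mp/(\sqrt2\,\delta_{1,2})$, with detunings $\delta_s=\omega_s-\epsilon_s$. The coupling to the phonons is then proportional to

$$\sum_{\mathbf k}g_{\mathbf k}d_{\mathbf k}^\dagger\left(e^{-i\omega_1t}c_+^\dagger c_-+\nu e^{-i\omega_2t}c_-^\dagger c_+\right)+\mathrm{h.c.},\qquad\nu=\frac{A_2\Omega_2\delta_1}{A_1\Omega_1\delta_2}. \tag{5}$$

Reference [5] tunes each field close to its own level. The resulting beat at $\omega_2-\omega_1\simeq\omega$ is the dephasing found there.

The beat disappears if $\omega_1=\omega_2$. Both paths then emit phonons of the same energy, as in the cavity scheme of Ref. [7], and the Born–Markov approximation gives Eq. (1) with constant coefficients.

With a single frequency the detunings differ by $\omega$, so higher trap levels can contribute. If the Raman field is odd under reflection of the trap, every even level adds to $c_+^\dagger c_-$ and every odd level adds to $c_-^\dagger c_+$. These levels therefore change only $\gamma$ and $\nu$. The light shifts are multiples of $c_\pm^\dagger c_\pm=N\pm2X$. They contribute to $h$ and can be balanced against the tunnel coupling.

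This subsection uses the approximations of Ref. [5], including the neglect of bath-induced shifts. Everything below is an exact consequence of Eq. (3).

## III. THE MASTER EQUATION

In this section and in Appendices A–D, rates are in units of $\Gamma$.

Let $\Theta$ be the antiunitary operator that reverses the spin. The map $|\phi\rangle\langle\chi|\mapsto|\phi\rangle\otimes\Theta|\chi\rangle$ identifies observables isometrically with vectors of two spins $\mathbf S$ and $\mathbf S'$, each of length $j$. Left multiplication by $\mathbf S$ becomes $\mathbf S$, and right multiplication becomes $-\mathbf S'$. Primes always refer to the second spin. We write

$$\mathbf K=\mathbf S+\mathbf S',\qquad W=X-X',\qquad T=Z^2+\lambda^2Y^2 .$$

Since $L^\dagger L=T-\lambda X$, the Heisenberg-picture generator is

$$\mathcal L^\dagger=\mathcal M+\tfrac{\lambda}{2}W,\qquad\mathcal M=-L^\dagger L'-\tfrac12(T+T')+ihK_x . \tag{6}$$

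The term $\lambda W/2$ has no definite sign and is of order $\kappa$. It obstructs a direct estimate of the decay, but it can be removed exactly.

We represent the second spin by bosons $b_1,b_2$ and introduce

$$E=a_1^\dagger b_1+a_2^\dagger b_2 .$$

This operator maps the two spins of length $j$ to spins of lengths $j+\frac12$ and $j-\frac12$. Appendix A shows that, on the space of observables,

$$E\,\mathcal L^\dagger=\mathcal M E,\qquad E^\dagger E=\mathbf K^2 . \tag{7}$$

Here $\mathcal M$ is the expression in Eq. (6), now acting on the unequal spins. The eigenvalues of $\mathbf K^2$ on observables are $l(l+1)$ with $l=0,\dots,N$, and the $l=0$ vector is the identity. Thus $E$ discards only the stationary observable, and $\mathcal M$ generates all of the relaxation.

We measure this relaxation in a weighted norm. On the unequal spins, $W$ has integer eigenvalues $\sigma$ with $|\sigma|\le N$. For a real function $\Phi$ on the integers $|\sigma|\le n$, let

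$$\theta(\sigma)=\tfrac12[\Phi(\sigma+1)-\Phi(\sigma-1)],\qquad u=\tanh\theta,$$

$$p=\cosh\theta-\lambda\sinh\theta,\qquad q=\lambda\cosh\theta-\sinh\theta .$$

These are regarded as functions of the operator $W$. Appendix A derives the exact identity

$$\begin{aligned}\mathcal Q(f)&\equiv-\mathrm{Re}\,\langle f,e^{\Phi}\mathcal Me^{-\Phi}f\rangle\\&=\tfrac12\|pK_zf\|^2+\tfrac12\|qK_yf\|^2+\sum_{B=Z,Z'}\langle Bf,\lambda p\sinh\theta\,Bf\rangle+\sum_{B=Y,Y'}\langle Bf,q\sinh\theta\,Bf\rangle .\end{aligned} \tag{8}$$

If $0\le u\le\lambda$, then $q\ge0$ and $\lambda p-q=(1-\lambda^2)\sinh\theta\ge0$. Every term is then nonnegative, and

$$\mathcal Q(f)\ge\tfrac12\|pK_zf\|^2+\tfrac12\|qK_yf\|^2+\sum_{B=Y,Z,Y',Z'}\langle Bf,q\sinh\theta\,Bf\rangle . \tag{9}$$

Suppose that $\mathcal Q(f)\ge r\|f\|^2$ for all $f$, with $r>0$. For an evolving observable $O_t=e^{t\mathcal L^\dagger}O$, the vector $f_t=e^{\Phi}EO_t$ obeys $d\|f_t\|^2/dt=-2\mathcal Q(f_t)$. Hence

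$$\|EO_t\|\le e^{\mathrm{osc}\,\Phi}e^{-rt}\|EO\|,$$

where $\mathrm{osc}\,\Phi=\max\Phi-\min\Phi$ over $|\sigma|\le N$.

Now let $O$ have operator norm at most one. Equation (7) gives $\|EO\|^2\le N(N+1)\,\mathrm{Tr}\,O^\dagger O\le n^3$. It also shows that the traceless part of $O_t$ has Hilbert–Schmidt norm at most $\|EO_t\|/\sqrt2$. The difference of two states is traceless and has Hilbert–Schmidt norm at most $\sqrt2$. By duality, any two solutions of Eq. (3) satisfy

$$\|\rho_1(t)-\rho_2(t)\|_1\le n^{3/2}\,e^{\mathrm{osc}\,\Phi}\,e^{-rt}. \tag{10}$$

In particular, the steady state $\rho_{\rm ss}$ is unique. The gap $\Delta$, defined as the minimum of $-\mathrm{Re}\,z$ over the nonzero eigenvalues $z$ of $\mathcal L$, is at least $r$.

Several ingredients of this argument are standard. The operator $E$ is a generator of the Howe dual pair of two species of Schwinger bosons [15]. Intertwining with a derivative has been used for semigroups with detailed balance [16]. Exponential weights go back to Combes and Thomas [17], and modified norms underlie hypocoercivity estimates for Lindblad equations [18]. We have not found the identities (7) and (8) for this generator in earlier work.

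## IV. RESULTS

### A. Relaxation rate

*For every $N\ge1$, every $|\nu|<1$ and every real $h$, the steady state is unique and*

$$\Delta\ \ge\ \Delta_0\equiv\Gamma\,\frac{2-\lambda^2}{4-\lambda^2}\left(\sqrt{1+\kappa^2}-1\right)\ \ge\ \frac{\Gamma}{8}\min(\kappa,\kappa^2). \tag{11}$$

*For every initial state and every $t\ge0$,*

$$\|\rho(t)-\rho_{\rm ss}\|_1\le n^{3/2}\,9^{\kappa}\,e^{-\Delta_0t}, \tag{12}$$

$$\|\rho(t)-\rho_{\rm ss}\|_1\le n^{6}\exp\!\left[-\frac{\Gamma t}{36}\min(\kappa,\kappa^2)\right]. \tag{13}$$

Equations (11) and (12) follow from a constant $\theta$ (Appendix B). They are most useful near the Heisenberg limit, where $\kappa\lesssim\ln N$.

For larger $\kappa$, the prefactor $9^\kappa$ is too large to give a useful time. Equation (13) removes it by letting $\theta$ decrease away from the ends of the spectrum of $W$ (Appendix C). Trace distance $\varepsilon$ is therefore reached in a time $O[\ln(n/\varepsilon)/(\Gamma\min(\kappa,\kappa^2))]$, with an absolute constant.

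*For even $N$ and $h=0$, the lower bound has the correct order:*

$$\frac{\Gamma}{8}\min(\kappa,\kappa^2)\le\Delta\le2\Gamma\min(\kappa,\kappa^2). \tag{14}$$

The upper bound is proved in Appendix E. For even $N$, the gap is thus of order $1/\tau_\gamma$ whenever $\kappa\ge1$. For $\kappa\ll1$ it is smaller by a factor of order $\kappa$, and the mean-field time scale fails.

### B. Squeezing and preparation time

We now take $h=0$ and $\lambda<1$, and write $\xi_0^2=\lambda+2/(N+2)$. Appendix D shows that the steady state of Ref. [6] obeys

$$\lambda\le\xi_R^2\le\xi_0^2\qquad(N\text{ even}), \tag{15}$$

$$\lambda+\frac{4}{\pi^2}|\nu|^N\le\xi_R^2\le\xi_0^2+\frac{n\,|\nu|^N\xi_0^4}{\lambda^2}\qquad(N\text{ odd}). \tag{16}$$

These are finite-$N$ versions of known asymptotic behavior. For even $N$, the Heisenberg value $2/(N+2)$ is approached as $\lambda\to0$ [8]. For odd $N$, Eq. (16) gives an optimum of order $\ln N/N$, the logarithmic correction of Ref. [9].

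For $\kappa\ge1$, Appendix D also gives $\langle X\rangle\ge j/2$ and $\langle Z^2\rangle\ge1/8$ in the steady state. Trace distance $n^{-3}$ changes $\langle X\rangle$ by at most $jn^{-3}$ and $\langle Z^2\rangle$ by at most $1/(4n)$. At that distance, $\xi_R^2$ exceeds its steady value by a factor of at most $1+O(1/N)$.

By Eqs. (12) and (13), this accuracy holds for every initial state at all times later than

$$t_{\rm prep}=\min\left\{\frac{4.5\ln n+\kappa\ln9}{\Delta_0},\ \frac{324\ln n}{\Gamma\kappa}\right\}. \tag{17}$$

Three cases are of interest. In the last two, $\Gamma\to16\gamma$ and $N$ is taken sufficiently large.

(i) *Any squeezing with $\kappa\ge1$.* The preparation time is $O(\tau_\gamma\ln N)$. The time scale of Ref. [5] therefore holds, up to a logarithm, for all initial states and without the coherent-state approximation.

(ii) *Heisenberg scaling.* For even $N$ and $\kappa=1$, we have $\Delta_0\to(\sqrt2-1)\Gamma/2$. Hence

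$$\xi_R^2(t)\le\frac{4+o(1)}{N}\qquad\text{for all }t\ge\frac{1.4\ln N}{\gamma}. \tag{18}$$

(iii) *Unknown parity.* For $\lambda=\ln N/N$, we have $|\nu|^N\le N^{-2}$ and $\Delta_0=[\frac14+o(1)]\Gamma\ln N$. For both parities,

$$\xi_R^2(t)\le\frac{\ln N+4}{N}\qquad\text{for all }t\ge\frac{1.5}{\gamma}. \tag{19}$$

Measurement with feedback can also give Heisenberg scaling in a time independent of $N$ [19]. That scheme starts from a coherent state and uses a time-dependent gain and a chosen stopping time. Equations (18) and (19) require none of these.

### C. Optimality

Consider any Lindblad equation on the spin $j$ with an arbitrary Hamiltonian and jump operators $L_k=\mathbf v_k\cdot\mathbf S+\text{const}$. Its total strength is $\Gamma_{\rm tot}=\sum_k|\mathbf v_k|^2$. Suppose that it has a pure steady state $\psi$ with nonzero mean spin, and let $\xi_R^2$ refer to any quadrature transverse to that mean spin. Appendix E shows that the fidelity $F=\langle\psi|\rho|\psi\rangle$ obeys

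$$1-F(t)\ge[1-F(0)]\exp\left(-\Gamma_{\rm tot}N\xi_R^2\,t\right). \tag{20}$$

This is a speed limit of the type introduced in Refs. [12,13], and its proof starts from the same fidelity argument. Our bound (11) shows that it is attained up to a constant.

Indeed, for Eq. (3) with even $N$, $h=0$ and $\kappa\ge1$, we have $\Gamma_{\rm tot}\le2\Gamma$ and $\xi_R^2\le2\lambda$. Hence

$$\Delta\ge\Gamma_{\rm tot}N\xi_R^2/64 . \tag{21}$$

At fixed squeezing and total strength, additional linear jump operators and arbitrary Hamiltonians can improve the rate only by a constant factor, as long as the steady state is pure.

Equation (20) also shows that reaching trace distance $n^{-3}$ from a state orthogonal to $\psi$ takes a time of order at least $\ln n/(\Gamma\kappa)$. The order of the second time in Eq. (17) is therefore optimal for that accuracy.

## V. CONCLUSIONS

We have proved that the squeezing jump operator relaxes every initial state at a rate of order at least $\Gamma\min(\kappa,\kappa^2)$, with a prefactor polynomial in $N$. This replaces a mean-field time scale by a bound valid for all particle numbers and squeezing strengths. It gives stationary Heisenberg scaling in logarithmic time for even $N$, and scaling within a logarithm of that limit in constant time for either parity. In the double-well setup, a single Raman frequency gives the required master equation without stroboscopic switching.

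The matching upper bound on the gap is proved only for even $N$, and our constants are not optimized. The model omits atom loss and other noncollective noise. Reaching the Heisenberg limit in an experiment would also require control of $\nu$ at the level of $1/N$.

## APPENDIX A: THE TWO IDENTITIES

Let $N_a$ and $N_b$ count the two boson species. Put

$$I=\tfrac12(N_a-N_b),\qquad P=\tfrac12a^\dagger\sigma_xb,\qquad C=\mathbf K^2 .$$

The bosonic commutation relations give

$$[E,\mathbf K]=0,\quad[E,E^\dagger]=2I,\quad[E,W]=-2P,$$

$$[P,E]=0,\quad[P,E^\dagger]=W,\quad[I,P]=P .$$

Completeness of the Pauli matrices gives $2\,\mathbf S\cdot\mathbf S'=EE^\dagger-N_a-\frac12N_aN_b$. It follows that

$$C=E^\dagger E+I(I+1). \tag{A1}$$

Observables have $I=0$, which proves the second identity in Eq. (7). On the same subspace,

$$[P,C]=WE-2P=EW. \tag{A2}$$

Next, $L^\dagger L'=ZZ'+\lambda^2YY'+i\lambda(YZ'-ZY')$ and $[C,W]=4i(YZ'-ZY')$. For spins of any lengths, therefore,

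$$\mathcal M=-\tfrac12K_z^2-\tfrac12\lambda^2K_y^2-\tfrac\lambda4[C,W]+ihK_x .$$

Since $E$ commutes with $\mathbf K$, Eq. (A2) gives, on $I=0$,

$$[E,\mathcal M]=\tfrac\lambda2[C,P]=-\tfrac\lambda2EW .$$

This is $E(\mathcal M+\lambda W/2)=\mathcal ME$, the first identity in Eq. (7).

To prove Eq. (8), note that $ihK_x$ commutes with $W$ and is anti-Hermitian, so it does not contribute. Let $\Pi_\sigma$ project on $W=\sigma$. The rest of $-\mathcal M$ is the sum over $\sigma$ of

$$\tfrac12\left[L^\dagger\Pi_\sigma L'+L'\Pi_\sigma L^\dagger+Z\Pi_\sigma Z+Z'\Pi_\sigma Z'+\lambda^2(Y\Pi_\sigma Y+Y'\Pi_\sigma Y')\right].$$

Each of $Y,Z,Y',Z'$ changes $W$ by $\pm1$. This expression therefore involves only the levels $W=\sigma\pm1$. On these two levels, $\Phi$ equals $\theta(\sigma)W$ plus a constant. Conjugation by $e^\Phi$ thus acts as conjugation by $e^{\theta W}$, with $\theta=\theta(\sigma)$:

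$$Z\to Z\cosh\theta-iY\sinh\theta,\qquad Y\to Y\cosh\theta+iZ\sinh\theta .$$

For the second spin, $\theta$ is replaced by $-\theta$. In particular, $L^\dagger\to pZ+iqY$ and $L'\to pZ'-iqY'$.

All terms that mix a $y$ component with a $z$ component are anti-Hermitian. The Hermitian part is

$$\begin{aligned}&\tfrac12p^2(Z\Pi_\sigma Z'+Z'\Pi_\sigma Z)+\tfrac12(\cosh^2\theta-\lambda^2\sinh^2\theta)(Z\Pi_\sigma Z+Z'\Pi_\sigma Z')\\&+\tfrac12q^2(Y\Pi_\sigma Y'+Y'\Pi_\sigma Y)+\tfrac12(\lambda^2\cosh^2\theta-\sinh^2\theta)(Y\Pi_\sigma Y+Y'\Pi_\sigma Y').\end{aligned}$$

The two hyperbolic coefficients equal $p^2+2\lambda p\sinh\theta$ and $q^2+2q\sinh\theta$. Completing the squares and summing over $\sigma$ gives Eq. (8).

## APPENDIX B: A LINEAR WEIGHT

In Appendices B and C, $f$ is a unit vector of the spins $s_\pm=j\pm\frac12$, and $\langle\cdot\rangle$ denotes the expectation in $f$. We write $r_\pm=s_\pm(s_\pm+1)$, so that $r_++r_-=n^2/2$, and

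$$U=Y^2+Z^2+Y'^2+Z'^2=\tfrac12n^2-X^2-X'^2 .$$

We first prove the uncertainty relation

$$\|K_zf\|^2+\frac{2(k^2+2k)}{n^2}\langle U\rangle\ge k\qquad(k\ge0). \tag{B1}$$

Let $f_{mm'}$ be the amplitudes of $f$ in the eigenbasis of $Z$ and $Z'$. Define

$$\Psi(\varphi,\varphi')=\sum_{m,m'}|f_{mm'}|\,e^{i(m+s_+)\varphi+i(m'-s_+)\varphi'} .$$

Both frequencies are integers, so $\Psi$ is a unit vector on the torus with normalized measure. With $\partial=\partial_\varphi+\partial_{\varphi'}$, we have $\|\partial\Psi\|=\|K_zf\|$.

The nonzero matrix elements of $X^2$ are positive and satisfy

$$(X^2)_{mm}=\tfrac12(r_+-m^2)\le\tfrac12r_+,$$

$$(X^2)_{m\mp1,m\pm1}=\tfrac14\sqrt{(r_+-m^2)^2-m^2}\le\tfrac14r_+ .$$

The right-hand sides are the Fourier matrix elements of $r_+\cos^2\varphi$. Hence $\langle X^2\rangle\le r_+\int\cos^2\varphi\,|\Psi|^2$, and likewise for $X'$. Therefore

$$\langle U\rangle\ge\frac{n^2}{2}\int v\,|\Psi|^2,\qquad v=\frac{r_+\sin^2\varphi+r_-\sin^2\varphi'}{r_++r_-}.$$

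Direct differentiation gives $\partial^2v=2(1-2v)$, and convexity of the square gives $(\partial v)^2\le4v$. Integrating by parts,

$$0\le\left\|\partial\Psi+\tfrac k2(\partial v)\Psi\right\|^2\le\|\partial\Psi\|^2+(k^2+2k)\int v\,|\Psi|^2-k .$$

This proves Eq. (B1).

Now take $\Phi(\sigma)=\theta\sigma$ with $\tanh\theta=\lambda/2$, and put $w=1-\lambda^2/2$. Then

$$p^2=\frac{w^2}{1-\lambda^2/4},\qquad q\sinh\theta=\frac{\lambda^2/4}{1-\lambda^2/4}.$$

Choose $k\ge0$ such that $k^2+2k=\kappa^2/w^2$. Equations (9) and (B1) give

$$\mathcal Q(f)\ge\tfrac12p^2k=\frac{2-\lambda^2}{4-\lambda^2}\left(\sqrt{w^2+\kappa^2}-w\right)\ge\Delta_0 .$$

The last step uses $w\le1$. The second inequality in Eq. (11) follows from

$$\frac{2-\lambda^2}{4-\lambda^2}\ge\frac13,\qquad\sqrt{1+\kappa^2}-1\ge(\sqrt2-1)\min(\kappa,\kappa^2).$$

Finally, convexity gives $\operatorname{artanh}u\le u\ln3$ for $0\le u\le\frac12$. Hence $\mathrm{osc}\,\Phi=2\theta N\le\kappa\ln9$, and Eq. (10) gives Eq. (12).

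## APPENDIX C: A WEIGHT OF POLYNOMIAL RANGE

Define $u(\sigma)$ for real $|\sigma|\le n$ by

$$\frac1{u(\sigma)}=\frac2\lambda+\frac{n^2-\sigma^2}{2n}. \tag{C1}$$

Let $\theta=\operatorname{artanh}u$, and fix $\Phi$ by $\Phi(-N)=\Phi(1-N)=0$. We have $u\le\lambda/2\le\frac12$ and $|d(1/u)/d\sigma|\le1$. Values of $u$ at points within unit distance therefore differ by a factor of at most $3/2$.

*Range of the weight.* With $d=n-|\sigma|$, Eq. (C1) gives $u\le2/(4+d)$. Along each parity class of $\sigma$, the function $\Phi$ increases in steps $2\theta$. The steps that contribute to $\mathrm{osc}\,\Phi$ have values of $d$ between $2$ and $n$, spaced by two, and each value occurs at most twice. Therefore

$$\mathrm{osc}\,\Phi\le4\ln3\int_0^n\frac{dx}{4+x}\le4.4\ln n . \tag{C2}$$

*Reduction of the form.* Since $u\le\lambda/2$,

$$p^2\ge e^{-2\theta}\ge\tfrac13,\qquad q\ge\tfrac\lambda2,\qquad q\sinh\theta\ge\tfrac12\lambda u .$$

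Writing $\Sigma=\sum_{B=Y,Z,Y',Z'}\langle Bf,uBf\rangle$, Eq. (9) gives

$$\mathcal Q(f)\ge\tfrac16\|K_zf\|^2+\tfrac18\lambda^2\|K_yf\|^2+\tfrac12\lambda\Sigma . \tag{C3}$$

The operators $S_\pm=Z\mp iY$ shift $W$ by $\pm1$, so

$$ZuZ+YuY=\tfrac12\left[u(W-1)S_+S_-+u(W+1)S_-S_+\right]\ge\tfrac23u(W)(Z^2+Y^2).$$

The same inequality holds for the second spin. Hence

$$\langle uU\rangle\le\tfrac32\Sigma . \tag{C4}$$

*A commutator estimate.* Let $(B,V)$ be either $(K_y,K_x)$ or $(Y-Y',W)$. In both cases $A=K_z-iB$ raises $V$ by one. Moreover, $A^\dagger A=R-V$ and $AA^\dagger=R+V$, where $R=K_z^2+B^2$ commutes with $V$.

For a real function $g$, define

$$\bar g=\tfrac12[g(V+1)+g(V-1)],\qquad\tilde g=\tfrac12[g(V+1)-g(V-1)].$$

Substituting $K_z=(A+A^\dagger)/2$ and $iB=(A^\dagger-A)/2$ gives $2\,\mathrm{Re}\langle K_zf,ig(V)Bf\rangle=\langle\bar gV-\tilde gR\rangle$. Therefore

$$\langle\bar gV\rangle\le\|K_zf\|^2+\|g(V)Bf\|^2+\langle\tilde gR\rangle . \tag{C5}$$

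Put $\beta=\min(1,\kappa)$ and $\alpha=\beta\lambda/(2n)$. We apply Eq. (C5) twice.

First take $V=K_x$ and $g(\sigma)=\alpha\sigma$. Using $\alpha\le\lambda^2/4$ and $\alpha\|K_x\|\le\lambda/2$, we obtain

$$\alpha\langle K_x^2\rangle\le\tfrac54\|K_zf\|^2+\tfrac12\lambda^2\|K_yf\|^2 . \tag{C6}$$

Next take $V=W$ and $g(\sigma)=\beta\sigma u(\sigma)/n$. The terms of Eq. (C5) are bounded as follows.

- The function $g$ is odd and is convex on $[0,n]$, because its power series has nonnegative coefficients. Hence $\bar gW\ge\beta uW^2/n$.
- Since $|g|\le u\le\lambda/2$, we have $\|gBf\|^2\le\frac\lambda2\langle Bf,uBf\rangle\le\lambda\Sigma$.
- Since $0\le g'\le\beta u(1/n+u)\le\lambda u$, we have $0\le\tilde g\le\frac32\lambda u$. Also $R\le2U$, and both operators commute with $W$. Equation (C4) then gives $\langle\tilde gR\rangle\le\frac92\lambda\Sigma$.

Together these give

$$\frac\beta n\langle uW^2\rangle\le\|K_zf\|^2+\tfrac{11}2\lambda\Sigma . \tag{C7}$$

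*A pointwise estimate.* The operators $W$, $K_x$ and $U$ are all diagonal in the eigenbasis of $X$ and $X'$. They satisfy $2U=n^2-W^2-K_x^2$ and $|K_x|+|W|\le n$. We claim that

$$\beta\kappa\le\frac\beta n\,uW^2+3\lambda uU+4\alpha K_x^2 . \tag{C8}$$

If $|K_x|>n/2$, the last term alone exceeds $\alpha n^2=\beta\kappa$.

If $|K_x|\le n/2$, then $K_x^2\le\frac n2(n-|W|)\le\frac12(n^2-W^2)$, so $n^2-W^2\le4U$. Using $\beta/n\le\lambda/2$,

$$\frac{\beta\kappa}{u}=\beta n+\frac{\beta\lambda}{4}(n^2-W^2)\le\frac{\beta W^2}{n}+\frac{3\lambda}{4}(n^2-W^2)\le\frac{\beta W^2}{n}+3\lambda U .$$

This proves Eq. (C8).

We now take the expectation of Eq. (C8) and insert Eqs. (C4), (C6) and (C7). Comparison with Eq. (C3) gives

$$\min(\kappa,\kappa^2)=\beta\kappa\le6\|K_zf\|^2+2\lambda^2\|K_yf\|^2+10\lambda\Sigma\le36\,\mathcal Q(f).$$

Together with Eqs. (10) and (C2), this proves Eq. (13).

## APPENDIX D: SQUEEZING IN THE STEADY STATE

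Here $h=0$ and $\lambda<1$, and expectations refer to $\rho_{\rm ss}$. With $G=|\nu|^{-X/2}$,

$$L=\sqrt{1-\lambda^2}\;GZG^{-1}. \tag{D1}$$

For even $N$, the vector $\psi\propto G|m=0\rangle$ is annihilated by $L$ and is the steady state. For odd $N$, $L$ is invertible, and substitution shows that $\rho_{\rm ss}\propto(L^\dagger L)^{-1}$ [6]. A half turn about $x$ sends $L$ to $-L$, so uniqueness gives $\langle Y\rangle=\langle Z\rangle=0$.

The spin commutation relations give

$$\mathcal L^\dagger(X)=\lambda(Y^2+Z^2)-\tfrac12(1+\lambda^2)X,$$

$$\mathcal L^\dagger(Y^2)=X^2-Y^2-2\lambda YXY-\tfrac12\lambda X .$$

Both have zero expectation. Put $\zeta=\langle L^\dagger L\rangle/(1-\lambda^2)\ge0$. The first relation and $L^\dagger L=T-\lambda X$ give

$$\langle Z^2\rangle=\tfrac\lambda2\langle X\rangle+\zeta,\qquad\langle Y^2\rangle=\tfrac1{2\lambda}\langle X\rangle-\zeta . \tag{D2}$$

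In particular, $\langle X\rangle\ge0$. The second relation and $X\le j$ give $\langle X^2\rangle\le(1+\lambda N)\langle Y^2\rangle+\lambda\langle X\rangle/2$. Adding the three second moments,

$$j(j+1)\le\left(\lambda^{-1}+j+\lambda\right)\langle X\rangle .$$

Consequently

$$\lambda\le\frac{j\lambda}{\langle X\rangle}\le\xi_0^2 . \tag{D3}$$

For $\kappa\ge1$ we have $\xi_0^2\le2\lambda$. This gives $\langle X\rangle\ge j/2$ and $\langle Z^2\rangle\ge\lambda j/4\ge1/8$, as used in Sec. IV B.

Equation (D2) gives $\xi_R^2=j\lambda/\langle X\rangle+N\zeta/\langle X\rangle^2$. By Eq. (D3),

$$\lambda+\frac{4\zeta}{N}\le\xi_R^2\le\xi_0^2+\frac{4\zeta\xi_0^4}{N\lambda^2}. \tag{D4}$$

For even $N$, $\zeta=0$, which proves Eq. (15).

For odd $N$, Eq. (D1) gives $\zeta=n/\|GZ^{-1}G^{-1}\|_2^2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Since the sum of $m^{-2}$ over all half-odd integers is $\pi^2$,

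$$\|GZ^{-1}G^{-1}\|_2^2\le\pi^2|\nu|^{-N}.$$

For a bound in the other direction, we keep only the matrix element between the states $|\pm\rangle$ with $X=\pm j$. A partial-fraction expansion gives

$$|\langle+|Z^{-1}|-\rangle|=2^{-N}\left|\sum_{k=0}^N\binom Nk\frac{(-1)^k}{k-j}\right|=\frac{2^{-N}N!}{\prod_{k=0}^N|k-j|}=\frac{2\,(N-1)!!}{N!!}\ge\frac2{\sqrt N}.$$

The last step uses $[2k/(2k+1)]^2\ge(2k-1)/(2k+1)$ for each factor. Hence $\|GZ^{-1}G^{-1}\|_2^2\ge4|\nu|^{-N}/N$, and

$$\frac{n|\nu|^N}{\pi^2}\le\zeta\le\frac{nN|\nu|^N}{4}.$$

Inserting these bounds in Eq. (D4) proves Eq. (16).

## APPENDIX E: UPPER BOUNDS ON THE RATE

A pure state $\psi$ is stationary exactly when it is an eigenvector of every $L_k$ and of $H-\frac i2\sum_kL_k^\dagger L_k$ [20]. Shifting the $L_k$ by constants changes only the Hamiltonian. We may therefore assume that $L_k\psi=0$ and that $\psi$ is an eigenvector of $H$.

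The vectors $L_k^\dagger\psi$ are orthogonal to $\psi$, so

$$\dot F=\sum_k\langle L_k^\dagger\psi,\rho\,L_k^\dagger\psi\rangle\le(1-F)\sum_k\Lambda_k,\qquad\Lambda_k=\|L_k^\dagger\psi\|^2 . \tag{E1}$$

Fix $k$. Choose a right-handed frame with axis 3 along $\langle\mathbf S\rangle$ and axis 1 along the quadrature that defines $\xi_R^2$. Write $\mathbf v_k=\boldsymbol\alpha+i\boldsymbol\beta$, and choose the phase of $L_k$ so that $\beta_2=0$. Then

$$\Lambda_k=\langle[L_k,L_k^\dagger]\rangle=-2\alpha_2\beta_1|\langle\mathbf S\rangle| .$$

Since $L_k^\dagger\psi=(L_k+L_k^\dagger)\psi$, we also have $\Lambda_k=4\,\mathrm{Var}(\boldsymbol\alpha\cdot\mathbf S)$. The uncertainty relation then reads $\alpha_2^2|\langle\mathbf S\rangle|^2\le\Lambda_k\mathrm{Var}(S_1)$. Combining these relations,

$$\Lambda_k\le4\beta_1^2\,\mathrm{Var}(S_1)\le|\mathbf v_k|^2N\xi_R^2 .$$

Integration of Eq. (E1) proves Eq. (20).

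For Eq. (3) with even $N$ and $h=0$, there is a single jump operator, with $\Lambda=2\Gamma\lambda\langle X\rangle\le2\Gamma\kappa$. By Eq. (E1), the infidelity cannot decay faster than $e^{-2\Gamma\kappa t}$. Hence $\Delta\le2\Gamma\kappa$.

It remains to treat $\kappa<1$, where $\lambda<1$. Consider the nonzero positive operator $V=G^{-1}|Z|G^{-1}$, which annihilates $\psi$. Equation (D1) and the relation $(1-\lambda^2)G^2ZG^{-2}=(1+\lambda^2)Z-2i\lambda Y$ give

$$G\,\mathcal L^\dagger(V)\,G=\Gamma\left[-2\lambda^2|Z|^3+i\lambda\left(ZY|Z|-|Z|YZ\right)\right].$$

The second term has matrix elements proportional to $(m|m'|-|m|m')\,Y_{mm'}$. These vanish, because $Y$ connects only adjacent integers, which never have opposite signs. Therefore

$$\mathcal L^\dagger(V)\ge-2\Gamma\lambda^2j^2\,V .$$

The expectation of $V$ is zero in the steady state, but it cannot decay faster than $e^{-2\Gamma\lambda^2j^2t}$. Hence $\Delta\le2\Gamma\lambda^2j^2\le2\Gamma\kappa^2$, which completes the proof of Eq. (14).
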